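\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}\quad}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\title{The existence of self-adjoint Shapiro--Lopatinskii\\ boundary conditions given by differential operators}
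\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{\textit{Contents}}\\[1ex]
\begin{tabular}{rl}
1. & Introduction\\
2. & Systems of boundary equations\\
3. & Auxiliary fields\\
4. & Elimination of auxiliary fields\\
5. & Logarithmic de Rham systems\\
6. & The existence theorem\\
7. & Flat bundles as obstructions\\
8. & Dimension three\\
 & References
\end{tabular}
\end{center}

\section{Introduction}

\hd{Differential boundary conditions.}
Consider a compact riemannian manifold $X$ of dimension at least $2$ with non-empty boundary. Let $P$ be a formally self-adjoint elliptic differential operator of order one on sections of a Hermitian bundle $E$. A \emph{differential boundary condition} is an equation $B(u|\partial X)=0$, where $B$ is a differential operator on $\partial X$. These are the local boundary conditions of the classical theory. Such a condition is \emph{elliptic} if it satisfies the Shapiro--Lopatinskii condition. It is \emph{self-adjoint} if the restriction $P_B$ of $P$ to the $H^1$-sections obeying it is a self-adjoint operator in $L^2$.

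We ask which operators have a differential boundary condition with both properties. The direct sum of $k\geq1$ copies of $P$ is denoted by $kP$ and called a \emph{multiple} of $P$.

\hd{Bundle-like conditions and the obstruction to them.}
Ivanov \cite{I} proved an index theorem for families of self-adjoint elliptic boundary problems of order one. His boundary conditions are \emph{bundle-like}, which means that $B$ is a bundle map. He also described the obstruction to deforming a condition to a bundle-like one. It is a class
\[
\cI(P)\in K^0(T^*\partial X),
\]
the self-adjoint counterpart of the obstruction of Atiyah and Bott \cite{AB}.

For the Dirac operator of an odd-dimensional spin manifold, $\cI(P)$ is the symbol class of the chiral Dirac operator of the boundary and has infinite order. So no multiple of the Dirac operator has a self-adjoint elliptic bundle-like condition. Gro\ss e, Uribe and van den Bosch \cite{GUV} study such conditions in detail in low dimensions. The $K$-homological theory \cite{BDT}, \cite{EL} calls a condition local if its domain is invariant under multiplication by functions, and this again excludes tangential derivatives.

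Conditions with tangential derivatives occur for the curl operator \cite{YG}, \cite{HKT} and in the bulk-edge correspondence \cite{GJT}, \cite{B}. I know of no general results about their existence.

\hd{The existence theorem.}
Our main result, Theorem \ref{main}, shows that $\cI(P)$ is not an obstruction to locality. In particular:
\begin{quote}\em
If $\partial X$ is connected and its first Betti number is zero, then every $P$ has a multiple admitting a self-adjoint elliptic differential boundary condition.
\end{quote}
This applies to the Dirac operator twisted by any bundle. The boundary operator can be chosen with surjective principal symbol, so it is of the most classical kind. If $\dim X$ is even, the assumption about the Betti number is not needed. If $\partial X$ is disconnected, it is necessary and sufficient to assume in addition that $\cI(P)$ has index zero on each component. For arbitrary $X$, some multiple of $P$ has a self-adjoint elliptic condition consisting of differential equations and finitely many integral conditions.

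\hd{A new obstruction.}
The integral conditions cannot always be removed. Let $V$ be a flat bundle with an indefinite Hermitian form on a boundary component. Suppose that its holonomy can be joined to the trivial representation by an irreducible algebraic family of complex representations. Theorem \ref{obstr} bounds the number of integral conditions from below by means of the index of $\cI(P)$ twisted by $V^+-V^-$. For example, no multiple of the Dirac operator has a self-adjoint elliptic differential boundary condition if $\partial X$ is a product of hyperbolic surfaces.

\hd{Dimension three.}
For oriented $3$-manifolds with connected boundary of genus $g$ the answer is complete (Theorem \ref{three}). Let $c$ be the \emph{chirality} of $P$. For operators of Dirac type it is the number of Weyl operators of one handedness minus the number of those of the other.
\begin{quote}\em
An operator of Dirac type admits a self-adjoint elliptic differential boundary condition if and only if either $c=0$, or $c$ is even and $g\leq1$.
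\end{quote}
For even $c$ and $g\geq2$ the least possible number of integral conditions is $|c|(g-1)/2$. For a general operator, some multiple admits such a condition if and only if $c=0$ or $g\leq1$.

\hd{The proof of the existence theorem.}
Self-adjointness amounts to an exact quadratic identity $BB^\dagger=0$ between differential operators, together with the vanishing of a finite-dimensional cohomology group (Section \ref{s2}). Neither requirement is stable under perturbations, and the proof has four steps.

In Section \ref{s3} we allow auxiliary fields on the boundary. Then one solution of the identity leads to solutions approximating any even symbol in the same $K$-theory class. In Section \ref{s4} we eliminate the auxiliary fields by a transversality argument, at the cost of passing to a multiple.

In Section \ref{s5} we solve the identity in a multiple of every $K$-theory class when $\dim\partial X$ is even. The solutions are de Rham complexes of flat indefinite bundles with logarithmic singularities in codimension two. Quillen's plus construction shows that there are enough such bundles. In Section \ref{s6} we kill the cohomology by surgery.

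\hd{Sources of the ideas.}
The linear algebra at the boundary is that of \cite{I}. Even symbols were studied by Savin and Sternin \cite{SS}. Section \ref{s3} imitates the realization of rational functions in linear systems theory. Section \ref{s4} is inspired by Gromov's theorem on differential inverses of generic operators \cite[2.3.8]{G}. The description of the signature by forms of middle degree is used in \cite{CST}. Signatures with flat indefinite coefficients go back to Atiyah \cite{A}, Lusztig \cite{L} and Meyer \cite{M}. Lemma \ref{plus} belongs to Karoubi's Hermitian $K$-theory \cite{K}. Smooth logarithmic forms appear in \cite{CG}, and Lemma \ref{surgery} is modeled on Ranicki's algebraic surgery \cite{R}. The explicit condition of Section \ref{s8} is a twisted form of the classical condition for the curl operator \cite{YG}, \cite{HKT}.

\hd{What is not proved.}
We give no bounds for the multiple or for the order of $B$. If $\dim X\geq5$ is odd and $\partial X$ has non-zero first Betti number, a gap remains between our necessary and our sufficient conditions. Only operators $P$ of order one are treated.

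\section{Systems of boundary equations}\label{s2}

\hd{Krein bundles and lagrangian symbols.}
Let $Y$ be a closed connected riemannian manifold of dimension $n\geq1$. A \emph{Krein bundle} is a complex vector bundle $E$ over $Y$ with a non-degenerate Hermitian form $[\,\cdot,\cdot\,]$. The same bundle with the opposite form is denoted by $\overline E$. Choose an orthogonal splitting $E=E^+\oplus E^-$ into a positive and a negative subbundle. Let $J=1\oplus(-1)$, and use the metric $\langle u,v\rangle=[Ju,v]$. We write $\xi(E)=[E^+]-[E^-]\in K^0(Y)$.

A \emph{lagrangian symbol} $N$ is a continuous field of lagrangian subspaces $N(\eta)\subset E_y$, where $\eta\in S^*_yY$. It is the graph of a \emph{unitary symbol} $\varphi(\eta)\colon E^+_y\to E^-_y$, and hence has a class $[N]\in K^0(T^*Y)$. Passing to $\overline E$ changes the sign of this class. For any Krein bundle $V$,
\[
[N\otimes V]=[N]\,\xi(V).
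\]
The symbol $N$ is \emph{even} if $N(-\eta)=N(\eta)$, and \emph{constant} if $N(\eta)$ depends only on $y$.

For a Hermitian bundle $V$, the \emph{hyperbolic bundle} is $V\oplus V$ with the form $\langle x,p'\rangle+\langle p,x'\rangle$. If $W(\eta)$ is a field of subspaces of $V$ with orthogonal projections $\Pi$, then $W\oplus W^\perp$ is a lagrangian symbol. In the coordinates $(p\pm x)/\sqrt2$ it is the graph of $1-2\Pi$.

\hd{Systems.}
Let $B$ be a differential operator from a Krein bundle $E$ to a Hermitian bundle $F$, with principal symbol $b$. Let $B^\dagger=JB^*$ be its formal adjoint with respect to $\int[\,\cdot,\cdot\,]$. We call $B$ a \emph{system} if
\[
BB^\dagger=0\quad\text{and}\quad N(\eta)=\Ker b(\eta)\ \text{ is lagrangian for all real }\eta\neq0 .
\]
Then $N$ is an even lagrangian symbol, the \emph{kernel-symbol} of $B$, and we put $[B]=[N]$. The \emph{defect} of $B$ is
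\[
\df B=\dim\,(\Ker B/\im B^\dagger),
\]
where smooth sections are used. The form $\int[\,\cdot,\cdot\,]$ descends to this quotient.

Replacing $B$ by $(B,\nabla B)$ raises the order without changing $\Ker B$, $\im B^\dagger$ or $N$. So we can take direct sums of systems of different orders. The same device covers boundary operators with rows of different orders.

Write $B=(B_+,B_-)$ according to the splitting of $E$, and let $\varphi$ be the unitary symbol of $N$.

\begin{lemma}\label{hodge}
Let $B$ be a system.
\begin{enumerate}
\item[(a)] The spaces $\Ker B_\pm$ are finite-dimensional and $\Ker B=\im B^\dagger\oplus\Ker B_+\oplus\Ker B_-$. In particular, $\df B=0$ if and only if $\Ker B$ is isotropic.
\item[(b)] The signature $\dim\Ker B_+-\dim\Ker B_-$ of $\Ker B/\im B^\dagger$ is equal to $\ind[B]$.
\item[(c)] $Bu=B_-(u_--Uu_+)$ for a pseudo-differential operator $U$ of order $0$ with symbol $\varphi$. It is a partial isometry with kernel $\Ker B_+$ and cokernel $\Ker B_-$.
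\item[(d)] $B_+^*B$ is a system with surjective symbol, and it has the same kernel-symbol and defect as $B$. If $\df B=0$, it has the same kernel in every Sobolev space.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N\cap E^\pm=0$, the operators $\Delta_\pm=B_\pm^*B_\pm$ are elliptic. The identity $BB^\dagger=0$ says that $B_+B_+^*=B_-B_-^*$. Hence $B_+^*w=0$ if and only if $B_-^*w=0$.

The operator $B^*B+B^\dagger BJ=2(\Delta_+\oplus\Delta_-)$ has kernel $\mathcal H=\Ker B_+\oplus\Ker B_-$. So every section has the form $u=h+B^*Bw+B^\dagger BJw$ with $h\in\mathcal H$. If $Bu=0$, then $BB^*Bw=0$, and hence $B^*Bw=0$. Also $\mathcal H\perp\im B^\dagger$, because $BJ\mathcal H=0$. This proves (a).

The operator $T=B_-^*B_+$ has the invertible symbol $-b_-^*b_-\varphi$, which is homotopic to $\varphi$. By the first paragraph, $\Ker T=\Ker B_+$ and $\Ker T^*=\Ker B_-$. This proves (b).

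Let $U=-\Delta_-^{-1}T$, where the inverse is taken to be zero on $\Ker B_-$. Since $TT^*=\Delta_-^2$, this is a partial isometry. A section $w=(B_++B_-U)u_+$ satisfies $B_-^*w=0$, hence also $B_+^*w=0$. As $w\in\im B$, we get $w=0$. This proves (c).

Finally, $B_+^*B=(\Delta_+,T^*)$, and it takes $u$ to $T^*(u_--Uu_+)$. This implies (d).
\end{proof}

\hd{The boundary of $X$.}
Let $\sigma$ be the principal symbol of $P$, let $\nu$ be the inner unit conormal, and let $\Sigma=\sigma(\nu)$. The form $[u,v]=\langle\Sigma u,v\rangle$ makes $E|\partial X$ a Krein bundle, and the Green formula reads
\[
\langle Pu,v\rangle-\langle u,Pv\rangle=i\int_{\partial X}[u,v].
\]
Let $\cL_+(\eta)$ and $\cL_-(\eta)$ be the sums of the generalized eigenspaces of $\Sigma^{-1}\sigma(\eta)$ for the upper and the lower half-plane. They are complementary lagrangian subspaces \cite[Section 2]{I}, and $\cL_\pm(-\eta)=\cL_\mp(\eta)$.

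A lagrangian symbol is \emph{elliptic} if it is complementary to $\cL_-$. A differential boundary condition $B$ is elliptic if $\Ker b(\eta)$ is complementary to $\cL_-(\eta)$ for all $\eta$. For surjective $b$ this is exactly the Shapiro--Lopatinskii condition.

The lagrangian complements to a lagrangian subspace form an affine space. Therefore all elliptic lagrangian symbols have the same class, namely
\[
\cI(P)=[\cL_+]\in K^0(T^*\partial X).
\]
This is the class of \cite[Section 3]{I}. Its restriction to a component $Y$ is denoted by $\cI_Y(P)$.

\begin{lemma}\label{cob}
$\ind\cI(P)=0$.
\end{lemma}

\begin{proof}
This is the cobordism invariance of the index \cite{BLZ}, and we recall the argument. The conditions $u_-=0$ and $u_+=0$ are elliptic and define mutually adjoint operators $P_+$ and $P_-$. By the Green formula $P_++i$ and $P_--i$ are injective, so both indices are zero. By the Agranovich--Dynin formula their difference is $\pm\ind[\cL_-]$. If $\cL_-$ is the graph of $\psi$, then the graph of $-\psi$ is elliptic and is homotopic to $\cL_-$. So $[\cL_-]=\cI(P)$.
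\end{proof}

We say that $B$ is \emph{self-adjoint up to $e$ conditions} if $P_B$ has a self-adjoint restriction whose domain has finite codimension $e$ in that of $P_B$. On a disconnected boundary, $\df B$ is the sum of the defects over the components.

\begin{proposition}\label{sa}
Let $B$ be an elliptic differential boundary condition. If it is self-adjoint up to $e$ conditions, then $B$ is a system and $\df B\leq2e$. Conversely, if $B$ is a system, then it is self-adjoint up to $\frac12\df B$ conditions. In particular, $B$ is self-adjoint if and only if it is a system of defect zero.
\end{proposition}

\begin{proof}
Let $P_0$ be a self-adjoint restriction of $P_B$. By the Green formula, a smooth section with boundary value $B^\dagger f$ lies in the domain of $P_0^*=P_0$. Hence $BB^\dagger=0$. So $\Ker b(\eta)$ contains its orthogonal complement, and having half the dimension, it is lagrangian. The boundary values of the domain of $P_0$ form an isotropic space, which meets the definite spaces $\Ker B_\pm$ in zero. Thus $e\geq\dim\Ker B_\pm$.

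Conversely, let $B$ be a system. Lemmas \ref{hodge} and \ref{cob} give $\dim\Ker B_+=\dim\Ker B_-$. Adding to $U$ an isometry $\Ker B_+\to\Ker B_-$, we get a unitary operator $U'$ with the same symbol. Its graph has codimension $\frac12\df B$ in the kernel of $B$. The condition $u_-=U'u_+$ is elliptic and defines a symmetric operator $P_0$.

By the elliptic theory \cite[Section 20.1]{H}, the images of $P_0\pm i$ are closed and their orthogonal complements consist of smooth sections. Such a section is an eigenvector of $P$ with a non-real eigenvalue. It satisfies the adjoint boundary condition, which is again $u_-=U'u_+$. So it is zero, and $P_0$ is self-adjoint.
\end{proof}

\hd{Even symbols.}
Kernel-symbols are even, so we first need even elliptic symbols. Let $Y$ be a component of $\partial X$. Fix an isometric embedding of bundles $T^*Y\subset Y\times\R^q$.

\begin{lemma}\label{even}
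Some multiple of $P$ has an even elliptic lagrangian symbol over $Y$.
\end{lemma}

\begin{proof}
Let $R(\eta)$ be equal to $\pm1$ on $\cL_\pm(\eta)$. It is an involution, odd in $\eta$ and skew-adjoint for $[\,\cdot,\cdot\,]$. The metric $\langle u,v\rangle_\eta=\langle u,v\rangle+\langle Ru,Rv\rangle$ is even in $\eta$ and makes $R$ self-adjoint. Write $[u,v]=\langle Au,v\rangle_\eta$ and put $S=A|A|^{-1}$. Then $S$ is an even involution, self-adjoint for $[\,\cdot,\cdot\,]$, and it anti-commutes with $R$.

Choose a linear map $\gamma$ from $\R^q$ to Hermitian $k\times k$ matrices with $\gamma(\eta)^2=|\eta|^2$. Then $iSR\otimes\gamma$ is an even involution of $E\otimes\C^k$. It is skew-adjoint for the indefinite form, so its $+1$-eigenspace is lagrangian. It interchanges $\cL_+\otimes\C^k$ and $\cL_-\otimes\C^k$, so this eigenspace is elliptic for $kP$.
\end{proof}

The quotient $B^*Y/\pm$ of the unit ball bundle retracts onto $Y$. Therefore an even lagrangian symbol has a class in the finitely generated group
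\[
\cK(Y)=K^0(B^*Y/\pm,\ S^*Y/\pm).
\]
By the standard description of relative $K$-groups, two even unitary symbols have the same class if and only if they become homotopic through even symbols after adding identity maps of bundles and applying bundle isometries.

The rational cohomology of the quotient pair is the invariant part of $H^*(B^*Y,S^*Y;\Q)$. The antipodal map acts on this group as $(-1)^n$. The Chern character therefore gives the following.

\begin{lemma}\label{finite}
The map $\cK(Y)\to K^0(T^*Y)$ has finite kernel. If $n$ is odd, $\cK(Y)$ is finite.\qed
\end{lemma}

\section{Auxiliary fields}\label{s3}

\hd{Tame systems.}
A system of order one in $E$ is \emph{tame} if $\dim\Ker b(\zeta)=\frac12\rk E$ for all non-zero \emph{complex} covectors $\zeta$ at points outside a set $\Theta\subset Y$. Here $\Theta$ is required to be a finite union of smooth images of closed manifolds of dimension less than $n$. Direct sums of tame systems are tame.

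We need two examples. In both of them $\Theta$ is empty and the defect is zero.

The first is $(\pi,\nabla\pi)$, where $\pi$ is a projection whose kernel is a given constant lagrangian symbol.

For the second, take the hyperbolic bundle of $\C\oplus T^*_\C Y$ and write $x=(f,\alpha)$, $p=(g,\beta)$. With $\delta=d^*$, let
\begin{equation}\label{elem}
B(x,p)=(df-\alpha,\ d\alpha,\ g+\delta\beta).
\end{equation}
The sections in $\im B^\dagger$ are the sums of sections with $x=(f,df)$, $p=0$ and sections with $x=0$, $p=(-\delta\beta,\beta)$. They form exactly $\Ker B$. The kernel-symbol is $W\oplus W^\perp$ with $W(\eta)=0\oplus\C\eta$.

\hd{Reduction.}
Let $I\subset E$ be an isotropic subbundle, and let $N$ be a lagrangian symbol with $N(\eta)\cap I=0$ for all $\eta$. The image $N_I$ of $N\cap I^\perp$ in the Krein bundle $I^\perp/I$ is a lagrangian symbol, the \emph{reduction} of $N$. It depends continuously on $N$ and $I$. One may think of sections of $I$ as auxiliary fields.

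A lagrangian symbol, or the corresponding unitary symbol, is \emph{attainable} if it is isomorphic to a reduction of the kernel-symbol of a tame system. It is \emph{exactly attainable} if this system can be chosen with defect zero. Constant symbols are exactly attainable.

\begin{lemma}\label{ops}
Both classes of symbols are closed under direct sums, reductions, removal of constant summands, and composition of unitary symbols.
\end{lemma}

\begin{proof}
The claim about sums is clear. A reduction of $N_I$ by $I_1\subset I^\perp/I$ is the reduction of $N$ by the preimage of $I_1$. A constant summand is removed by reducing by a constant lagrangian complement to it.

Let $\varphi_1\colon V_0\to V_1$ and $\varphi_2\colon V_1\to V_2$ be unitary symbols. The sum of their graphs lies in $V_0\oplus\overline V_1\oplus V_1\oplus\overline V_2$. It meets the diagonal of $\overline V_1\oplus V_1$ in zero, and its reduction by this diagonal is the graph of $\varphi_2\varphi_1$.
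\end{proof}

\begin{lemma}\label{dense}
An even unitary symbol $V\to V$ that is homotopic to the identity through even symbols is a uniform limit of exactly attainable ones.
\end{lemma}

\begin{proof}
Let $\varrho(\eta)$ be the reflection of $\C^q$ which reverses $\eta\in S^*Y\subset Y\times\R^q$. By (\ref{elem}) and Lemma \ref{ops} it is exactly attainable. So is each tensor power $\varrho_j=\varrho^{\otimes j}$, $j\geq0$, because it is a product of direct sums of copies of $\varrho$.

Give $V\oplus V$ the form $i\langle x,p'\rangle-i\langle p,x'\rangle$. The graph of an even self-adjoint symbol $t$ on $V$ is lagrangian. In the coordinates $(p\pm ix)/\sqrt2$ it is the graph of the Cayley transform $(t-i)(t+i)^{-1}$. Call $t$ \emph{good} if its graph is exactly attainable. The Cayley transform of $\pm\varrho_j$ is $\mp i\varrho_j$, so $\pm\varrho_j$ are good. The zero symbol is good, and so are direct sums of good symbols.

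Let $t$ be a good symbol on $V'$, and let $v\colon V\to V'$ be a bundle map. We claim that $v^*tv$ is good. Replacing $t$ by $t\oplus0$ and $v$ by $(v,1)$, we may assume that $v$ is injective. The subbundle $I=0\oplus(\im v)^\perp$ is isotropic and meets the graph of $t$ in zero. The map $(vx,p)\mapsto(x,v^*p)$ identifies $I^\perp/I$ with $V\oplus V$ and takes the reduction to the graph of $v^*tv$. This proves the claim. Taking the diagonal map for $v$, we see that sums of good symbols are good.

By polarization, $a+a^*$ is good whenever $a$ is a finite sum of symbols $v^*\varrho_jw$, where $v,w$ are bundle maps. These sums include all products of a smooth endomorphism of $V$ with a polynomial in the matrix entries of $\varrho$. The entries, together with the functions on $Y$, separate the points of $S^*Y/\pm$. By the Stone--Weierstrass theorem, good symbols are dense among even self-adjoint ones.

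Finally, the given symbol is a product of an even number of symbols close to $-1$. Each of them is the Cayley transform of an even self-adjoint symbol. Now apply Lemma \ref{ops}.
\end{proof}

\begin{theorem}\label{approx}
Let $N$ be an even lagrangian symbol having the same class in $\cK(Y)$ as the kernel-symbol of a tame system $B$. Then $N$ is a uniform limit of attainable symbols. If $\df B=0$, it is a uniform limit of exactly attainable symbols.
\end{theorem}

\begin{proof}
Let $\varphi$ and $\varphi_0$ be the unitary symbols of $N$ and $B$. After identifying bundles,
\[
\varphi\oplus1_V=(\varphi_0\oplus1_{V_0})\,\psi,
\]
where $\psi$ is homotopic to the identity. By Lemmas \ref{ops} and \ref{dense}, $\varphi\oplus1_V$ is a limit of attainable symbols, which are exactly attainable if $\df B=0$. Those close to the limit can be reduced by the graph of $-1_V$. Their reductions converge to $N$.
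\end{proof}

\section{Elimination of auxiliary fields}\label{s4}

\begin{theorem}\label{elim}
Let $N$ be an attainable symbol in a non-zero Krein bundle $E$. For all sufficiently large $k$, the symbol $N^{\oplus k}$ is a uniform limit of kernel-symbols of systems in $E^{\oplus k}$. If $N$ is exactly attainable, these systems can be chosen with defect zero.
\end{theorem}

The proof occupies the next five subsections. The aim is to express the auxiliary fields as differential operators applied to the remaining fields.

\hd{Copies in general position.}
Let $N$ be the reduction by $I$ of the kernel-symbol of a tame system $B$ in $\widetilde E$. We may assume that $I\neq0$. Choose a metric on $I$ and an isotropic subbundle dual to $I$. Then
\[
\widetilde E=E\oplus I\oplus I,\qquad [(u,w,w'),(u,w,w')]=[u,u]+2\operatorname{Re}\langle w,w'\rangle,
\]
and the reduction is taken by the middle summand.

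Choose diffeomorphisms $h_1,\dots,h_k$ of $Y$, close to the identity, such that no point lies in more than $n$ of the sets $h_i(\Theta)$. This is possible by transversality. Lift them to isometries of $E$ and $I$ close to the identity, and transport $B$ by them, treating sections as half-densities. The direct sum of the $k$ resulting systems has a reduction as close to $N^{\oplus k}$ as we wish.

Rename this sum $B$, and rename $E^{\oplus k}$ and $I^{\oplus k}$ as $E$ and $I$. Put $2s=\rk E$ and $r=\rk I$. For every complex covector $\zeta\neq0$,
\[
\dim\Ker b(\zeta)\leq r+s+\epsilon,
\]
where $\epsilon$ does not depend on $k$. We take $k$ so large that
\begin{equation}\label{large}
2s>3n+2\epsilon+2 .
\end{equation}

\hd{Perturbations of $I$.}
Let $\cC$ be the real vector bundle of pairs $(C,T)$, where $C\in\Hom(I,E)$ and $T$ is a skew-adjoint endomorphism of $I$. A section of $\cC$ defines an isotropic embedding
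\[
\iota\colon I\to\widetilde E,\qquad \iota w=\bigl(Cw,\ w,\ Tw-\tfrac12C^\dagger Cw\bigr).
\]
The map $u\mapsto(u,0,-C^\dagger u)$ identifies $E$ with $(\iota I)^\perp/\iota I$. For small $(C,T)$ the reduction by $\iota I$ is close to the reduction by $I$. We will choose $(C,T)$ so that $A=B\iota$ has a differential left inverse.

Denote by $\cJ^j$ the bundles of $j$-jets, and let $d_j=\binom{j+n}{n}$. We use the following form of Thom's transversality theorem. Suppose that countably many manifolds, each of dimension less than the rank of $\cJ^j\cC$, are smoothly mapped to $\cJ^j\cC$. Then the $j$-jet of a generic section of $\cC$ misses all of their images.

Consider the equation
\begin{equation}\label{inc}
\widetilde w=\iota w
\end{equation}
on the $j$-jets of $\widetilde w=(u,w,w')$ and of $(C,T)$ at a point. Suppose that the $l$-jet of $w$ is non-zero, where $l\leq j$. \emph{Then the differential of (\ref{inc}) with respect to $(C,T)$ has real rank at least}
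\begin{equation}\label{rank}
2(r+2s-1)\,d_{j-l}.
\end{equation}

Indeed, in a local orthonormal frame of $I$ some component $w^p$ has non-zero $l$-jet. Vary the $p$-th column of $C$ and the off-diagonal entries of the $p$-th column of $T$, adjusting the $p$-th row of $T$ accordingly. Look at the equations for $u$ and for the components of $w'$ other than the $p$-th. The differential is block triangular, and its $r+2s-1$ diagonal blocks are multiplications by $\pm w^p$ on $j$-jets of functions. Each block is injective on polynomials of degree at most $j-l$.

In particular, the solutions of (\ref{inc}) are locally contained in a submanifold of codimension (\ref{rank}).

\hd{Complex covectors.}
The triples $(y,\zeta,\widetilde w)$ with $\zeta\neq0$ complex and $b(\zeta)\widetilde w=0$ lie in countably many manifolds of dimension at most $3n+2(r+s+\epsilon)$. To see this, keep locally a maximal set of independent rows of $b(\zeta)$.

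Apply (\ref{rank}) with $j=l=0$. The points of $\cC$ at which $\iota I$ meets some $\Ker b(\zeta)$ non-trivially lie in the images of countably many manifolds of dimension at most
\[
\rk\cC+3n+2(r+s+\epsilon)-2(r+2s-1).
\]
By (\ref{large}) this is less than $\rk\cC$. So there is an arbitrarily small section $(C,T)$ for which the symbol $a(\zeta)$ of $A$ is injective for all complex $\zeta\neq0$.

By the Nullstellensatz, at each point every homogeneous $I^*$-valued polynomial of sufficiently large degree $l$ is a combination of the rows of $a(\zeta)$ with polynomial coefficients. For a fixed degree this is an open condition, and it implies the same for higher degrees. Hence one value $l\geq1$ serves all points of $Y$ and all sections close to $(C,T)$.

Induction on the order now gives a \emph{division property}. Every differential operator of order at most $M$ on sections of $I$ has the form
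\begin{equation}\label{div}
Q_1A+R,\qquad \operatorname{ord}Q_1\leq M-1,\quad \operatorname{ord}R<l .
\end{equation}

\hd{A left inverse.}
Near a point of $Y$ choose $r+s$ rows of $B$ whose symbol is surjective at $dy_1$. They form an operator whose prolongation $\cJ^j\widetilde E\to\cJ^{j-1}\C^{r+s}$ is surjective, by the formal Cauchy--Kovalevskaya theorem. So the $j$-jets $\widetilde w$ for which the $(j-1)$-jet of $B\widetilde w$ vanishes lie locally in a complex vector bundle of rank $(r+s)(2d_j-d_{j-1})$.

Call a point of $\cJ^j\cC$ \emph{bad} if (\ref{inc}) holds for some such $\widetilde w$ with non-zero $l$-jet. By (\ref{rank}), the bad points lie in the images of countably many manifolds of dimension at most
\[
\rk\cJ^j\cC+n+2(r+s)(2d_j-d_{j-1})-2(r+2s-1)\,d_{j-l}.
\]
As $j\to\infty$, the last two terms together are asymptotic to $-2(s-1)d_j$. So for large $j$ a further small perturbation of $(C,T)$ avoids the bad points.

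Now suppose that the $(j-1)$-jet of $Aw$ vanishes at a point. Then the $l$-jet of $w$ vanishes there. By (\ref{div}) with $M=j$, so does its $j$-jet. Thus the bundle map $\cJ^jI\to\cJ^{j-1}F$ defined by $A$ is injective. A left inverse of this map gives a differential operator $L$ with
\[
LA=1 .
\]

\hd{The reduced system.}
Change the splitting of $\widetilde E$ so that $\iota I$ becomes the middle summand. Then $B=(B_E,A,A')$. For real $\eta$ and a large integer $t$, put
\[
q(\eta)=|\eta|^{2t}\bigl(\det(a^*a)-a\operatorname{adj}(a^*a)\,a^*\bigr),
\]
where $\operatorname{adj}$ denotes the adjugate matrix. This is a homogeneous polynomial symbol of degree $M=2t+2r$, and $\Ker q(\eta)=\im a(\eta)$.

Let $Q_0$ be a differential operator with symbol $q$. Then $Q_0A$ has order at most $M$, so $Q_0A=Q_1A+R$ as in (\ref{div}). Put
\[
Q=\bigl(Q_0-Q_1-RL,\ \ 1-AL\bigr),\qquad B'=QB_E .
\]
Then $QA=0$. If $M>l+\operatorname{ord}L$, the principal symbol of $Q$ is $(q,0)$. So the kernel of the symbol of $B'$ consists of the vectors $u$ with $b_E(\eta)u\in\im a(\eta)$. This is the reduction by $\iota I$.

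We have $B^\dagger=(B_E^\dagger,A'^*,A^*)$ and $A^*Q^*=0$. Hence
\[
B'B'^\dagger=QBB^\dagger Q^*=0,
\]
and $B'$ is a system. If $B'u=0$, then $B_Eu=ALB_Eu$, that is, $(u,-LB_Eu,0)\in\Ker B$. Therefore $\Ker B'$ is isotropic if $\Ker B$ is. By Lemma \ref{hodge}(a) this completes the proof of Theorem \ref{elim}.\qed

\begin{corollary}\label{transfer}
Suppose that for each component $Y$ of $\partial X$ a non-zero multiple of $\cI_Y(P)$ is the class of a tame system. Then some multiple of $P$ has an elliptic differential boundary condition which is a system. If the given systems have defect zero, this condition can be chosen self-adjoint.
\end{corollary}

\begin{proof}
Since we may pass to a common multiple, it suffices to treat one component. Let $[B]=t\,\cI_Y(P)$. Reversing the form if necessary, we may assume that $t>0$. Lemma \ref{even} gives an even elliptic symbol $N$ for some $kP$.

By Lemma \ref{finite} there is $p\geq1$ such that $N^{\oplus pt}$ and the kernel-symbol of $B^{\oplus pk}$ have the same class in $\cK(Y)$. Ellipticity is an open condition. Apply Theorem \ref{approx}, then Theorem \ref{elim}, and then Proposition \ref{sa}.
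\end{proof}

\section{Logarithmic de Rham systems}\label{s5}

\hd{De Rham systems.}
Let $Y$ be oriented and $n=2m$. The bundle $\Lambda^m$ of complex $m$-forms is a Krein bundle, with $[\alpha,\beta]\,\mathrm{vol}=i^m\alpha\wedge\overline\beta$. The subspaces $N(\eta)=\eta\wedge\Lambda^{m-1}$ form a lagrangian symbol. Let $\mathbf s\in K^0(T^*Y)$ be its class.

Let $V$ be a flat Krein bundle, and let $B=d$ on $\Lambda^m\otimes V$. By the Stokes theorem, $B^\dagger$ is equal to $d$ on $\Lambda^{m-1}\otimes V$, up to a bundle isomorphism. So $B$ is a tame system, with
\[
[B]=\mathbf s\,\xi(V),\qquad \Ker B/\im B^\dagger=H^m(Y;V).
\]

For $x\in K^0(T^*Y)$, let $\deg x\in\mathbf Z$ be its restriction to a fiber of $T^*Y$. If $\ch\xi$ is concentrated in the top degree, the Atiyah--Singer theorem gives
\begin{equation}\label{top}
\ind(x\,\xi)=\pm\deg x\int_Y\ch\xi .
\end{equation}

Let $S$ be a closed oriented surface of genus $g\geq2$. The holonomy of a hyperbolic structure lifts to $SU(1,1)$ and defines a flat Krein bundle $V_S$. The line bundles $V_S^\pm$ are square roots of $TS$ and $T^*S$, in some order. So $\xi(V_S)$ has rank $0$ and degree $\pm(2g-2)$. Let $V_S^{(m)}$ be the external tensor power over $S^m$. Then $\ch\xi(V_S^{(m)})$ is concentrated in the top degree, and its integral is $\pm(2g-2)^m$.

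\begin{lemma}\label{degree}
$\deg\mathbf s=\pm2^m$.
\end{lemma}

\begin{proof}
The degree depends only on $m$. For $m=1$ the unitary symbol is $\zeta/\overline\zeta$, where $\eta=\overline\zeta\,dz+\zeta\,d\overline z$. So the degree is $\pm2$. By Lemma \ref{hodge}(b) and (\ref{top}), the signature of $H^1(S;V_S)$ is $\pm2(2g-2)$. The other cohomology groups of $V_S$ vanish. By the K\"unneth formula, the signature of $H^m(S^m;V_S^{(m)})$ is $\pm2^m(2g-2)^m$. Apply Lemma \ref{hodge}(b) and (\ref{top}) again.
\end{proof}

By the Leray--Hirsch theorem, multiplication by $\mathbf s$ is therefore an isomorphism
\begin{equation}\label{thom}
K^0(Y)\otimes\Q\longrightarrow K^0(T^*Y)\otimes\Q .
\end{equation}
Flat bundles on $Y$ give too few classes $\xi(V)$, so we will allow singularities.

\hd{The plus construction.}
Let $G=\bigcup_pU(p,p)$ with the discrete topology. Its commutator subgroup $\bigcup_pSU(p,p)$ is perfect. Let $BG^+$ be the plus construction with respect to it. We use the following standard facts \cite[Chapter IV]{W}, \cite{K}.
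\begin{itemize}
\item The map $BG\to BG^+$ is a homology equivalence.
\item Every map from $BG$ to a simply connected space extends to $BG^+$.
\item $BG^+$ is an infinite loop space, with addition induced by direct sums.
\end{itemize}
The classes $\ch_j\xi(V)$ of the universal flat bundles define classes $c_j\in H^{2j}(BG^+;\Q)$ for $j\geq1$.

\begin{lemma}\label{plus}
For any classes $y_j\in H^{2j}(Y;\Q)$, $1\leq j\leq m$, there are a map $f\colon Y\to BG^+$ and an integer $t\geq1$ such that $f^*c_j=t\,y_j$ for all $j$.
\end{lemma}

\begin{proof}
The rationalization of $BG^+$ is, as an $H$-space, the product of the spaces $K(\pi_i\otimes\Q,i)$, where $\pi_i=\pi_i(BG^+)$. The class $c_j$ is primitive, because it is additive under direct sums. Hence it is given by a linear functional on $\pi_{2j}\otimes\Q$. This functional is non-zero, because $c_j$ is non-zero on $V_S^{(j)}$. So the classes $y_j$ are induced by a map from $Y$ to the rationalization. As $Y$ is a finite complex, a positive multiple of this map lifts to $BG^+$.
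\end{proof}

\hd{Flat bundles with singularities.}
For $\lambda\in\C^*$ let $h_\lambda\in U(1,1)\subset G$ be the element that is equal to $\operatorname{diag}(\lambda,\overline\lambda^{\,-1})$ in a fixed isotropic basis. Attach a $2$-cell to $BG$ along each $h_\lambda$, and call the result $Z$.

The groups $SU(p,p)$ are simple modulo their centers, and the numbers $\det h_\lambda$ fill the unit circle. So the elements $h_\lambda$ normally generate $G$, and $Z$ is simply connected. Therefore the inclusion $BG\to Z$ extends to a map $BG^+\to Z$.

Over an attaching circle the universal bundle is $L\oplus L'\oplus V_0$. Here $L$ and $L'$ are isotropic flat line bundles in duality, and $V_0$ is trivial. Trivializing $L$ extends this Krein bundle over the cell, no longer as a flat bundle. So the classes $\ch_j\xi$ extend to $Z$. Their pull-backs to $BG^+$ are the classes $c_j$, since this is true over $BG$.

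Compose a map $f$ from Lemma \ref{plus} with $BG^+\to Z$. The image meets only finitely many cells. Make the map transverse to the centers of the attached cells. We obtain the following data.
\begin{itemize}
\item A closed submanifold $D\subset Y$ of codimension $2$, with a tubular neighborhood $D\times\{z\in\C:|z|\leq1\}$.
\item A flat Krein bundle $V$ on $Y\setminus D$. On the punctured tube it splits as $L\oplus L'\oplus V_0$. Here $L$ is the trivial line bundle with connection $d+\mu\,dz/z$, and $\mu\in\C$ is constant on each component.
\item The Krein bundle $\widehat V$ on $Y$ obtained by extending this splitting over $D$. It satisfies $\ch\xi(\widehat V)=t\sum_jy_j$.
\end{itemize}

\begin{lemma}\label{log}
There is a tame system with class $\mathbf s\,\xi(\widehat V)$.
\end{lemma}

\begin{proof}
Over the tube let $A^1$ be the complex vector bundle freely generated by $dz/z$, $d\overline z$ and $T^*_\C D$. Let $A^j$ be its exterior powers. Since
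\[
df=z\,\partial_zf\;\frac{dz}{z}+\partial_{\overline z}f\;d\overline z+d_Df,
\]
the operator $d_\mu=d+\mu\,(dz/z)\wedge$ has smooth coefficients on $A^\bullet$. Its symbol at a real covector $\overline\zeta\,dz+\zeta\,d\overline z+\eta'$ is the exterior product with
\[
\overline\zeta z\,\frac{dz}{z}+\zeta\,d\overline z+\eta'.
\]
This element is non-zero for every non-zero covector, even at $z=0$. So $(A^\bullet,d_\mu)$ is an elliptic complex. Away from $D$ it is the de Rham complex of $L$.

Let $A^{j*}$ be the anti-dual bundles, and let $d_\mu^*\colon A^{m*}\to A^{(m-1)*}$ be the formal adjoint. Over the tube put
\[
E=A^m\oplus A^{m*}\oplus(\Lambda^m\otimes V_0),\qquad B=d_\mu\oplus d_\mu^*\oplus d,
\]
with the hyperbolic form on the first two summands. Away from $D$, the Krein form identifies $\Lambda^m\otimes L'$ with $A^{m*}$. By the Stokes theorem, $d_\mu^*$ is then the differential of $L'$ followed by a bundle isomorphism. So $E$ and $B$ glue with the de Rham system of $V$ on $Y\setminus D$.

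The identity $BB^\dagger=0$ holds on $Y\setminus D$, and hence everywhere. Over the tube, exactness of the symbol sequence shows that
\[
\Ker b=W\oplus W^\perp\oplus(N\otimes V_0),
\]
where $W\subset A^m$ is the kernel of the symbol of $d_\mu$. This is lagrangian. So $B$ is a system, and it is tame with $\Theta=D$.

Over the tube $N\otimes\widehat V$ has the same form, with $\Lambda^m$ in place of $A^m$. Choose metrics on these two bundles which agree for $|z|\geq1/2$. In both cases $W\oplus W^\perp$ is the graph of $1-2\Pi=\exp(i\pi\Pi)$. Deform it to $\exp(i\pi\chi\Pi)$, where $\chi=0$ for $|z|\leq3/4$ and $\chi=1$ near $|z|=1$.

Now the two unitary symbols coincide outside $\{|z|<1/2\}$. Over $\{|z|\leq3/4\}$ they are the direct sums of one and the same symbol with the identity maps of $A^m$ and of $\Lambda^m$. By excision they have the same class, which is $\mathbf s\,\xi(\widehat V)$.
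\end{proof}

\begin{theorem}\label{all}
If $n$ is even, then every element of $K^0(T^*Y)$ has a non-zero multiple which is the class of a tame system.
\end{theorem}

\begin{proof}
The classes of tame systems form a subgroup, since we can take direct sums and reverse the forms. If $Y$ is oriented, this subgroup contains $\mathbf s$ and the classes $\mathbf s\,\xi(\widehat V)$. By (\ref{thom}) these span $K^0(T^*Y)\otimes\Q$.

If $Y$ is not orientable, let $\pi$ be the projection of its orientation cover. The direct image of a tame system under $\pi$ is a tame system, and $\pi_*\pi^*$ is multiplication by $2$ modulo torsion.
\end{proof}

\section{The existence theorem}\label{s6}

\hd{Surgery.}
The systems of Theorem \ref{all} may have positive defect. The next lemma removes it.

\begin{lemma}\label{surgery}
Suppose that $H^1(Y;\C)=0$. Let $B$ be a tame system with $\ind[B]=0$ and $\df B>0$. Then there is a tame system $B'$ with $[B']=[B]$ and $\df B'<\df B$.
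\end{lemma}

\begin{proof}
By Lemma \ref{hodge}, the form on $\mathcal H=\Ker B/\im B^\dagger$ is non-degenerate and has signature zero. So there is $a\in\Ker B$ with non-zero class in $\mathcal H$ and $\int[a,a]=0$. Choose a real $1$-form $v$ with $\delta v=[a,a]$.

Since $B$ has order one and $Ba=0$, there is a bundle map $\kappa\colon T^*_\C Y\to F$ with $B(fa)=\kappa\,df$ for all functions $f$. Taking adjoints gives $[B^\dagger x,a]=\delta\kappa^*x$ for all sections $x$ of $F$.

Let $E'$ be the sum of $E$ and the hyperbolic bundle of $T^*_\C Y$. Write its sections as $(u,\gamma,\beta)$, and put
\[
B'(u,\gamma,\beta)=\bigl(Bu-\kappa\gamma,\ \ [u,a]+\delta\beta-\langle\gamma,v\rangle,\ \ d\gamma\bigr).
\]
Its adjoint is
\[
B'^\dagger(x,f,\omega)=\bigl(B^\dagger x+fa,\ \ df,\ \ \delta\omega-\kappa^*x-fv\bigr).
\]
The first and third components of $B'B'^\dagger$ clearly vanish. The second is
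\[
[B^\dagger x,a]-\delta\kappa^*x+f[a,a]-\delta(fv)-\langle df,v\rangle,
\]
and it vanishes because $\delta(fv)=f\,\delta v-\langle df,v\rangle$. The kernel-symbol of $B'$ is the sum of that of $B$ and $W\oplus W^\perp$, where $W=\C\eta$. The second summand has class zero. So $B'$ is a tame system and $[B']=[B]$.

Let $(u,\gamma,\beta)\in\Ker B'$. As $H^1(Y;\C)=0$, we have $\gamma=df$. Subtracting $B'^\dagger(0,f,0)$, we may assume that $\gamma=0$. Then $Bu=0$ and $\int[u,a]=0$. So $u$ defines an element of $a^\perp/\C a$, where $a^\perp\subset\mathcal H$.

Suppose that this element is zero. Then $u=B^\dagger x+\lambda a$ with $\lambda\in\C$. Subtracting $B'^\dagger(x,\lambda,0)$ leaves a section $(0,0,\beta')$ with $\delta\beta'=0$. Since there are no harmonic $1$-forms, $\beta'=\delta\omega$, and this section lies in $\im B'^\dagger$. Therefore $\df B'\leq\dim(a^\perp/\C a)=\df B-2$.
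\end{proof}

\begin{theorem}\label{main}
Let $P$ be a formally self-adjoint elliptic differential operator of order one on $X$.
\begin{enumerate}
\item[(a)] Some multiple of $P$ has an elliptic differential boundary condition which is self-adjoint up to finitely many conditions.
\item[(b)] Suppose that $\dim X$ is even or $H^1(\partial X;\C)=0$. Some multiple of $P$ has a self-adjoint elliptic differential boundary condition if and only if $\ind\cI_Y(P)=0$ for every component $Y$ of $\partial X$. This is always so if $\dim X$ is even or $\partial X$ is connected.
\end{enumerate}
In both cases the boundary operator can be chosen with surjective principal symbol.
\end{theorem}

\begin{proof}
If $\dim X$ is even, then $n$ is odd, and Lemmas \ref{even} and \ref{finite} show that each $\cI_Y(P)$ has finite order. So its index is zero, and a non-zero multiple of it is the class of the zero system. Corollary \ref{transfer} gives (a) and (b) in this case.

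Let $\dim X$ be odd. By Theorem \ref{all}, a non-zero multiple of each $\cI_Y(P)$ is the class of a tame system. Corollary \ref{transfer} and Proposition \ref{sa} give (a). If $H^1(Y;\C)=0$ and $\ind\cI_Y(P)=0$, repeated use of Lemma \ref{surgery} makes the defect zero. Then Corollary \ref{transfer} gives a self-adjoint condition.

Conversely, a self-adjoint elliptic condition for $kP$ is a system of defect zero and class $k\,\cI_Y(P)$ on each $Y$. Its index is zero by Lemma \ref{hodge}(b). For connected $\partial X$ the index condition holds by Lemma \ref{cob}. The last claim follows from Lemma \ref{hodge}(d).
\end{proof}

\section{Flat bundles as obstructions}\label{s7}

\hd{Deformable bundles.}
Let $V$ be a flat Krein bundle over $Y$ with holonomy $\rho\colon\pi_1(Y)\to U(p,q)$. We call $V$ \emph{deformable} if there are an irreducible complex affine variety $T$, an algebraic family $\rho_t\colon\pi_1(Y)\to GL_{p+q}(\C)$ with $t\in T$, and an anti-holomorphic involution $t\mapsto\overline t$ of $T$, such that:
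\begin{itemize}
\item $\rho_{\overline t}=(\rho_t^\dagger)^{-1}$, where $\dagger$ refers to the form of signature $(p,q)$;
\item $\rho=\rho_{t_0}$ for a smooth point $t_0=\overline t_0$ of $T$;
\item the trivial representation belongs to the family.
\end{itemize}
Pull-backs and tensor products of deformable bundles are deformable.

The bundle $V_S$ of Section \ref{s5} is deformable, with $T=\Hom(\pi_1(S),GL_2(\C))$. Indeed, this variety is irreducible \cite{RBC}, and irreducible representations are its smooth points \cite[Proposition 37]{S}.

\begin{theorem}\label{obstr}
For every system $B$ on $Y$ and every deformable bundle $V$,
\[
\rk V\cdot\df B\ \geq\ \bigl|\ind\bigl([B]\,\xi(V)\bigr)\bigr| .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{hodge}(d) we may assume that the symbol of $B$ is surjective. Then
\[
0\longrightarrow F\xrightarrow{\ B^\dagger\ }E\xrightarrow{\ B\ }F\longrightarrow0
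\]
is an elliptic complex of differential operators. Hence it can be twisted by the flat bundle $V_t$ of any $\rho_t$. Let $h^0(t)$, $h^1(t)$, $h^2(t)$ be the dimensions of the cohomology groups of the twisted complex.

These complexes depend holomorphically on $t$. To see this, take a finite good cover of $Y$ and functions $\chi_i$ subordinate to it with $\sum\chi_i^2=1$. Then $V_t$ is the image of the idempotent matrix $(\chi_i\chi_j\,\rho_t(g_{ij}))$, where $g_{ij}\in\pi_1(Y)$ are the transition elements. So locally in $t$ the bundles can be trivialized holomorphically.

Now $h^0$ and $h^2$ are the kernel dimensions of holomorphic families of operators with injective symbols, namely of the twist of $B^\dagger$ and of the transposed twist of $B$. Locally each such kernel is the kernel of a holomorphic family of linear maps defined on a finite-dimensional space. Therefore the sets $\{h^0\geq j\}$ and $\{h^2\geq j\}$ are closed analytic subsets of $T$. The Euler characteristic is constant, so the same holds for the sets $\{h^1\geq j\}$.

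Let $e$ be the right hand side of the asserted inequality. If $t=\overline t$ is close to $t_0$, then $V_t$ is a flat Krein bundle with $\xi(V_t)=\xi(V)$. The twist of $B$ is then a system in $E\otimes V_t$ with class $[B]\,\xi(V)$ and defect $h^1(t)$. By Lemma \ref{hodge}(b), $h^1(t)\geq e$.

These points $t$ form a totally real submanifold of maximal dimension. So the analytic set $\{h^1\geq e\}$ contains a neighborhood of $t_0$. As $T$ is irreducible, this set is all of $T$. At the trivial representation $h^1=\rk V\cdot\df B$.
\end{proof}

\begin{corollary}\label{nogo}
If a multiple of $P$ has a self-adjoint elliptic differential boundary condition, then $\ind(\cI_Y(P)\,\xi(V))=0$ for every component $Y$ of $\partial X$ and every deformable $V$ over $Y$.\qed
\end{corollary}

\hd{The Dirac operator.}
Let $P$ be the Dirac operator of an odd-dimensional spin manifold. Then $\Sigma^{-1}\sigma(\eta)$ interchanges $E^+$ and $E^-$, and $\cL_+$ is the graph of the symbol of the chiral Dirac operator of the boundary. Corollary \ref{nogo} requires that
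\[
\int_Y\widehat A(Y)\,f^*\omega=0
\]
for every map $f$ from $Y$ to a product of closed oriented hyperbolic surfaces, where $\omega$ is the top cohomology class of the product. This fails if $Y$ is itself such a product. Hence the assumption about $H^1$ in Theorem \ref{main}(b) cannot be omitted in any odd dimension.

\section{Dimension three}\label{s8}

\hd{Chirality.}
Let $X$ be a connected oriented $3$-manifold whose boundary $Y$ is connected and has genus $g$. The \emph{chirality} of $P$ is $c=\deg\cI(P)$. It is the winding number, along a fiber of $S^*Y$, of the determinant of any elliptic unitary symbol. A class in $K^0(T^*Y)$ is determined by its degree and its index. So by Lemma \ref{cob}, $\cI(P)$ is determined by $c$. We say that $P$ is of \emph{Dirac type} if $\sigma(\zeta)^2=|\zeta|^2$ for all real covectors $\zeta$.

\begin{theorem}\label{three}
In this situation the following statements hold.
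\begin{enumerate}
\item[(a)] If $P$ has an elliptic differential boundary condition which is self-adjoint up to $e$ conditions, then $c$ is even and $2e\geq|c|(g-1)$.
\item[(b)] Some multiple of $P$ has a self-adjoint elliptic differential boundary condition if and only if $c=0$ or $g\leq1$.
\item[(c)] If $P$ is of Dirac type and $c$ is even, then $P$ has an elliptic differential boundary condition of order one which is self-adjoint up to $\frac12|c|\max(g-1,0)$ conditions.
\end{enumerate}
In particular, an operator of Dirac type has a self-adjoint elliptic differential boundary condition if and only if either $c=0$, or $c$ is even and $g\leq1$.
\end{theorem}

\begin{proof}
(a) By Proposition \ref{sa}, the condition is a system $B$ with $\df B\leq2e$. Its unitary symbol is even, so the winding number $c$ is even. For $g\geq2$, apply Theorem \ref{obstr} to the bundle $V_Y$. By (\ref{top}) we get $2\df B\geq|c|(2g-2)$.

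(b) Necessity follows from (a). If $c=0$, then $\cI(P)=0$ and Corollary \ref{transfer} applies.

Choose a closed real $1$-form $\theta$ on $Y$. If $g\geq1$, let it have a period outside $2\pi\mathbf Z$. The operator $d_\theta=d+i\theta\wedge$ on $1$-forms is the de Rham system of a flat unitary line bundle. Its class is $\mathbf s$, which has degree $\pm2$ and index $0$. Its defect is $0$ for $g=0$, and is $2g-2$ for $g\geq1$ because then $H^0=H^2=0$. So for $g\leq1$ Corollary \ref{transfer} applies again.

(c) By Proposition \ref{sa}, only the symbol of $P$ along $Y$ matters. The manifold $X$ is spin. Let $\mathbb S$ be its spinor bundle, and let $\mathbb S'$ be the same bundle with the opposite Clifford multiplication. Then
\[
E=(\mathbb S\otimes V)\oplus(\mathbb S'\otimes V')
\]
for some bundles $V,V'$ over $X$. They extend over $X$, so they have degree zero on $Y$ and are trivial there. Also $c=\pm(\rk V-\rk V')$. Thus over $Y$ the Clifford module $E$ is a sum of copies of $\mathbb S\oplus\mathbb S'$ and of $|c|/2$ copies of $\mathbb S\oplus\mathbb S$ or of $\mathbb S'\oplus\mathbb S'$.

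On $\mathbb S\oplus\mathbb S'$ impose the bundle-like condition $u'=Ju$. It is lagrangian. It is elliptic, because $u,Ju\in\cL_-$ implies $|u|^2=[Ju,u]=0$.

Over $Y$, each of the two other modules is isomorphic, up to the sign of the symbol, to $\C\oplus T^*_\C X$ with
\[
\sigma(\zeta)(f,v)=i\,(-\zeta\cdot v,\ f\zeta+\zeta\times v).
\]
This is $i$ times left multiplication by the imaginary quaternion $\zeta$. The corresponding operator is $(f,v)\mapsto(-\operatorname{div}v,\ \nabla f+\operatorname{curl}v)$.

Let $v_\nu$ and $v_T$ be the normal and tangential parts of $v$. The Krein bundle is the orthogonal sum of a hyperbolic plane with coordinates $(f,v_\nu)$ and the bundle $\Lambda^1$ of the forms $v_T$. Impose the conditions
\[
v_\nu=0,\qquad d_\theta v_T=0 .
\]
They form a system of defect $2\max(g-1,0)$. Its kernel-symbol consists of the pairs $(f,\lambda\eta)$ with $\lambda\in\C$.

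The space $\cL_-(\eta)$ is the kernel of $\sigma(\eta+i\nu)$. For a pair $(f,\lambda\eta)$ in this kernel, the first component of the equation gives $\lambda=0$. The second then gives $f=0$. So the system is elliptic.

The sum of all these conditions has defect $|c|\max(g-1,0)$. It remains to apply Proposition \ref{sa}.
\end{proof}

\end{document}
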